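\documentclass[aps,preprint,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}_\star}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{The spectrum of the higher-spin partition function, and the fate of its de Sitter maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
David and Neiman proposed to define the Hartle-Hawking wavefunction of higher-spin (HS) dS/CFT by a star-product determinant, in place of the vector model's partition function. This wavefunction is known to be globally peaked on empty de Sitter space along the lowest spin-0 and spin-1 harmonics of the boundary 3-sphere. We study it on arbitrary superpositions of harmonics. Along every real direction, its expansion is governed by the moments of a positive measure on the real line. Conversely, every such measure occurs as a limit, even if only even spins are allowed. Resumming with these measures, we extend the global maximum to every harmonic of every spin, and find the wavefunction explicitly for all $SO(3)$-invariant scalar sources. On the full space of sources, however, the maximum is lost: there are finite superpositions of even-spin harmonics on which every such resummation is as large as we please. We give a necessary and sufficient condition for a polynomial single-trace effective action to avoid this. We also prove that no HS-invariant functional reproduces the vector model's partition function at any order beyond the second.
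\end{abstract}
\maketitle
\tableofcontents
\newpage

\section{Introduction} \label{sec:intro}

\subsection{Summary and plan of the paper}

This paper asks how much of higher-spin (HS) dS/CFT is repaired by the proposal of David and Neiman \cite{DN}. They evaluated an HS-algebraic partition function on a constant scalar source $\sigma$ on $S_3$, and found that it differs from the partition function of the local CFT. Read as a Hartle-Hawking wavefunction, their answer is
\begin{align}
 \Psi[\sigma] = (1+\pi^2\sigma^2)^{-N/8} \ , \label{eq:DN}
\end{align}
which, unlike the CFT answer, has its global maximum at $\sigma=0$. Lang and Neiman \cite{LN} recently established the same property for the lowest spin-1 harmonic. We will treat all spins and all harmonics together. Our results are as follows.
\begin{enumerate}
 \item For every real source, the HS invariants that make up $\ln\Psi$ are the moments of a positive measure $\nu$ on $\bbR$. The perturbative series diverges for every non-constant finite superposition of harmonics, and each such $\nu$ resums it (section \ref{sec:positivity}).
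 \item For any single harmonic of any spin, and for any superposition with definite antipodal parity, $\nu$ can be chosen on $[0,\infty)$. With any such choice, $\Psi$ is globally peaked. The same holds for all $SO(3)$-invariant scalar sources, where we find $\Psi$ explicitly (section \ref{sec:success}).
 \item Up to closure, there is no constraint on $\nu$ other than positivity, even for even spins. As a result, \emph{$\Psi$ is unbounded on the space of real even-spin sources}, however $\nu$ is chosen. If odd spins are allowed as in \cite{LN}, there is an explicit source of spins 0 and 1 along which the natural resummation has power-law growth (section \ref{sec:conflict}).
 \item For every $n\geq 3$, the order-$n$ term of the CFT effective action with scalar sources is not the restriction of any functional invariant under the linear HS symmetry. Thus no change of coefficients, multi-trace term or prescription for odd traces removes the disagreement found in \cite{DN} (section \ref{sec:local}).
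\end{enumerate}
The third item is our main result. Section \ref{sec:setup} sets up the algebra, and section \ref{sec:aftermath} discusses what survives of the proposal and what remains open.

\subsection{The situation in dS/CFT: wavefunctions and their maxima}

The duality of \cite{AHS} identifies the wavefunction of minimal type-A HS gravity in $dS_4$ with the partition function of a free vector model of anticommuting scalars, following the general prescription of \cite{Maldacena}. Empty de Sitter space is a local maximum of this wavefunction, but it was shown in \cite{ADH} that a constant scalar source leads to higher ones. General $SO(3)$-invariant profiles were then studied numerically in \cite{ADKS}. One remedy \cite{ADMS} is to construct a Hilbert space in which the offending sources lie outside the configuration space.

The remedy of \cite{DN} keeps the configuration space, and replaces the partition function by the star-product determinant of \cite{Neiman}. In \cite{LN}, this was extended to odd spins, using the bulk reality conditions of \cite{CPS}. The global maximum is claimed there for the lowest harmonics, and the general case is left open. Our results do not contradict the calculations in \cite{DN,LN}. They show that the sources tested so far belong to a special class, on which a certain commutator vanishes.

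\subsection{The algebraic background: invariants and positive traces}

The invariants that we study are the leading terms of the zero-form charges of Vasiliev's theory \cite{SS}. On boundary-to-bulk propagators, they give the CFT correlators at separated points \cite{CS,DS}. Master fields built from two commuting number operators, as ours will be, were used to construct exact solutions in \cite{IS}.

Two of our tools are known. The first is a positive Hermitian form, built from the HS trace and an antilinear automorphism. It appears as the one-particle norm in \cite{LN}, and is an instance of the positive traces of \cite{BPR,ES}. The second is the representation of this trace by an integral with weight $1/\cosh\pi x$ \cite{Koornwinder,EKRS}. The technique of shifting the contour in such integrals, and then using the density of polynomials, follows \cite{EKRS}. We rederive the formulas that we need. What we add is their application to the nonlinear invariants.

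\section{Sources and traces in oscillator language} \label{sec:setup}

\subsection{The wavefunction in terms of the master field}

We fix a bulk point, and with it an $S_3$ frame on the boundary. The twistor variable $Y$ splits into two Weyl spinors $(y,\bar y)$. A source is described by a twistor function $F$, or equivalently by the master field $C=iF\star\delta(y)$ at the chosen point. We take the following dictionary from section III of \cite{DN}. Finite superpositions of $S_3$ harmonics correspond to even polynomials $C(y,\bar y)$, and we call these \emph{polynomial sources}. The polynomials of bidegree $(a,b)$ form the $(\frac{a}{2},\frac{b}{2})$ representation of $SO(4)$, and describe a harmonic of spin $|a-b|/2$. The dictionary is conformally covariant, and maps a constant scalar source $\sigma$ to $C=\pi\sigma$, up to an overall sign that will not matter.

The proposed wavefunction is
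\begin{align}
 \Psi = \exp\left(-\frac{N}{4}\tr\ln_\star(1+F)\right) \ , \qquad \tr f\equiv f(0) \ ,
\end{align}
with the traces of odd powers of $F$ set to zero, as in \cite{DN}. Write $\tilde f(y,\bar y)\equiv f(-y,\bar y)$. Since $\delta(y)\star f\star\delta(y)=\tilde f$, we have $F\star F=-C\star\tilde C$. Along the ray $tC$, the proposal therefore reads
\begin{align}
 \ln\Psi[tC] = -\frac{N}{8}\sum_{n=1}^\infty\frac{(-1)^{n+1}}{n}\,t^{2n}I_n \ ; \qquad I_n\equiv\tr Q^n \ ; \qquad Q\equiv C\star\tilde C \ , \label{eq:series}
\end{align}
where powers of $Q$ are star powers. For polynomial sources, each $I_n$ is finite and has no sign or contour ambiguity.

\subsection{Oscillators, norm and reality}

We choose linear coordinates $(q_1,p_1,q_2,p_2)$ on twistor space in which
\begin{align}
 f\star g = f\exp\bigg(\frac{1}{2}\sum_{j=1}^2\Big(\overleftarrow\del_{p_j}\overrightarrow\del_{q_j}-\overleftarrow\del_{q_j}\overrightarrow\del_{p_j}\Big)\bigg)g \ , \label{eq:star}
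\end{align}
with $y\propto(q_1-q_2,\,p_1-p_2)$ and $\bar y\propto(q_1+q_2,\,p_1+p_2)$. We will use three operations:
\begin{itemize}
 \item The automorphism $f\rightarrow\tilde f$, which now exchanges the labels $1\leftrightarrow 2$.
 \item The antilinear automorphism $\rho$, defined by $\rho(q_j)=p_j$ and $\rho(p_j)=-q_j$.
 \item The linear anti-automorphism $\calS$, defined by $(\calS f)(Y)=\tilde f(iY)$. It multiplies a spin-$s$ harmonic by $(-1)^s$.
\end{itemize}
On even polynomials, these are commuting involutions. They preserve the trace, up to complex conjugation in the case of $\rho$.

Consider the sesquilinear form $\tr(\rho(f)\star g)$. By \eqref{eq:star}, the monomials $Y^\alpha$ in $(q_j,p_j)$ are orthogonal under it, so that
\begin{align}
 \|f\|^2\equiv\tr\big(\rho(f)\star f\big) = \sum_\alpha\frac{\alpha!}{2^{|\alpha|}}\,|f_\alpha|^2 \qquad\text{for}\qquad f=\sum_\alpha f_\alpha Y^\alpha \ . \label{eq:norm}
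\end{align}
The quadratic elements fixed by $\rho$ preserve this norm, and form a compact $so(5)$. We choose the spinor bases so that its subalgebra with $\tilde f=f$ is the rotation algebra of $S_3$. We then define:
\begin{align}
 C\text{ is real:}\quad \rho(C)=\tilde C \ ; \qquad\qquad C\text{ is even-spin:}\quad \calS C=C \ . \label{eq:real}
\end{align}
The real quadratic elements form the conformal algebra $so(1,4)$.

For real $C$ we have $I_1=\|C\|^2$, so the 2-point term in \eqref{eq:series} has the sign required by dS/CFT. This property singles out \eqref{eq:real}. Indeed, each $SO(4)$ representation occurs only once among the polynomials. By Schur's lemma, its invariant real form is unique up to a phase, and $I_1>0$ fixes the phase. Our reality condition therefore agrees with that of \cite{DN} for even spins, and with that of \cite{LN} for all integer spins.

\subsection{Two trace formulas}

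Define the commuting elements $x_j\equiv iq_jp_j$, which are fixed by $\rho$. \emph{Functions of the $x_j$ will always be understood as star-product functions.} From \eqref{eq:star}, each oscillator pair satisfies
\begin{align}
 \begin{split}
  q\star p=-i\left(x-\tfrac{i}{2}\right) \ ; \qquad & p\star q=-i\left(x+\tfrac{i}{2}\right) \ ; \\
  x\star q=q\star(x+i) \ ; \qquad & x\star p=p\star(x-i) \ .
 \end{split} \label{eq:osc}
\end{align}
Let $h$ be a polynomial with $h(0)=0$, and write $h(x-\frac{i}{2})=(x-\frac{i}{2})\,r(x)$. The identity $\tr(q\star f)=-\tr(f\star q)$, applied to $f=p\star r(x)$, gives
\begin{align}
 \tr\left[h\left(x-\tfrac{i}{2}\right)+h\left(x+\tfrac{i}{2}\right)\right]=0 \ . \label{eq:recursion}
\end{align}
Together with $\tr 1=1$, this determines $\tr x^n$ recursively. On the other hand, for the same $h$, a contour shift gives
\begin{align}
 \int_{\bbR}\frac{h(x\mp\frac{i}{2})\,dx}{\cosh\pi x}=\mp i\int_{\bbR}\frac{h(u)\,du}{\sinh\pi u} \ , \label{eq:shift}
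\end{align}
since the zero of $h$ cancels the only pole that is reached. Thus integration against the probability measure $dx/\cosh\pi x$ also obeys \eqref{eq:recursion}, and must equal the trace:
\begin{align}
 \tr f(x_1,x_2)=\int_{\bbR^2}\frac{f(x_1,x_2)\,dx_1dx_2}{\cosh\pi x_1\cosh\pi x_2} \ . \label{eq:trace1}
\end{align}
Now set $u_1\equiv x_1-\frac{i}{2}$ and $u_2\equiv x_2+\frac{i}{2}$. Applying \eqref{eq:shift} to both variables, we get, for any polynomial $f$:
\begin{align}
 \tr\big[u_1u_2\,f(u_1,u_2)\big]=\int_{\bbR^2}f\,dw \ ; \qquad dw\equiv\frac{u_1u_2\,du_1du_2}{\sinh\pi u_1\sinh\pi u_2} \ . \label{eq:trace2}
\end{align}
The measure $dw$ is positive and finite, and decays exponentially.

\section{Positivity: a spectral representation for every source} \label{sec:positivity}

\subsection{The invariants as moments}

We will use two classical theorems \cite{Akhiezer}. Let $\mathcal{L}$ be a linear functional on real polynomials in $\lambda$. Hamburger's theorem states that $\mathcal{L}$ is given by a positive measure on $\bbR$ if and only if $\mathcal{L}(P^2)\geq 0$ for all $P$. Stieltjes' theorem states that the measure can be chosen on $[0,\infty)$ if and only if, in addition, $\mathcal{L}(\lambda P^2)\geq 0$ for all $P$.

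Let $C$ be a real polynomial source, and $P$ a real polynomial. Since $\rho$ preserves the order of factors and exchanges $C\leftrightarrow\tilde C$, we have
\begin{align}
 \rho\big(P(Q)\star C\big)=P(\tilde C\star C)\star\tilde C=\tilde C\star P(Q) \ .
\end{align}
The trace is cyclic on even polynomials, so
\begin{align}
 \tr\big(Q\star P(Q)\star P(Q)\big)=\|P(Q)\star C\|^2\geq 0 \ . \label{eq:positivity}
\end{align}
Hamburger's theorem now gives our first result. \emph{For every real polynomial source, there is a positive measure $\nu$ on $\bbR$ such that}
\begin{align}
 I_n=\int_{\bbR}\lambda^{n-1}\,d\nu(\lambda) \ , \qquad n=1,2,\dots \label{eq:moments}
\end{align}
We call any such $\nu$ a \emph{spectral measure} of $C$. It need not be unique.

\subsection{Divergence and resummation} \label{sec:positivity:resum}

Suppose that $C$ has degree $d>0$, with leading homogeneous part $c$. The leading part of $Q^n\star C$ is then the ordinary product $(c\tilde c)^nc$, of degree $(2n+1)d$. Pick a point $\xi\in\mathbb{C}^4$ with $2|\xi|^2=1$ and $c(\xi)\tilde c(\xi)\neq 0$. By \eqref{eq:norm} and the Cauchy-Schwarz inequality, a homogeneous polynomial $f$ obeys $\|f\|^2\geq(\deg f)!\,|f(\xi)|^2$. Hence
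\begin{align}
 I_{2n+1}=\|Q^n\star C\|^2\geq\big((2n+1)d\big)!\ |c(\xi)|^{2n+2}\,|\tilde c(\xi)|^{2n} \ .
\end{align}
Thus \emph{the series \eqref{eq:series} has zero radius of convergence for every non-constant polynomial source}. To speak of a global maximum, we must resum it.

A spectral measure does this by restoring the logarithm under the integral:
\begin{align}
 \ln\Psi_\nu[tC]\equiv-\frac{N}{8}\int_{\bbR}\frac{\ln(1+z\lambda)}{\lambda}\,d\nu(\lambda) \ ; \qquad z\equiv t^2 \ . \label{eq:resum}
\end{align}
This is analytic for non-real $z$, and has \eqref{eq:series} as its asymptotic expansion. At almost every real $z$, the modulus $|\Psi_\nu|$ has the same limit from above and from below, given by \eqref{eq:resum} with $\ln|1+z\lambda|$. For a constant source, $\nu$ is a point mass, and we recover \eqref{eq:DN}.

We call the functions \eqref{eq:resum} \emph{spectral resummations}. By the Hamburger-Nevanlinna theorem \cite{Akhiezer}, they are exactly the resummations for which $-z\,\del_z\ln\Psi$ maps the upper half-plane analytically into itself, and has the expansion implied by \eqref{eq:series} as $z\rightarrow 0$ non-tangentially. The $[K/K]$ Pad\'e approximant to $z\,\del_z\ln\Psi$ also leads to \eqref{eq:resum}, with $\nu$ replaced by its Gauss quadrature. This is a positive measure with at most $K$ atoms that reproduces $I_1,\dots,I_{2K}$.

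The function $\ln|1+z\lambda|/\lambda$ is positive for $z\lambda>-2$, and negative for $z\lambda<-2$. The global maximum therefore depends on how much weight $\nu$ can carry on the negative axis.

\section{Success: sources with a global maximum} \label{sec:success}

\subsection{Every harmonic of every spin}

Consider a real polynomial source $C\neq 0$ that satisfies
\begin{align}
 C\star\tilde C=\tilde C\star C \ . \label{eq:commuting}
\end{align}
Then $\rho(Q)=Q$, which gives a second inequality, $\tr\big(P(Q)\star P(Q)\big)=\|P(Q)\|^2\geq 0$. Together with \eqref{eq:positivity}, this is Stieltjes' condition for the functional $P\mapsto\tr P(Q)$. There is therefore a probability measure $\mu$ on $[0,\infty)$ with $I_n=\int\lambda^nd\mu$. For any such $\mu$, the spectral measure $d\nu=\lambda\,d\mu$ gives
\begin{align}
 \ln\Psi_\nu[tC]=-\frac{N}{8}\int_0^\infty\ln(1+t^2\lambda)\,d\mu(\lambda) \ .
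\end{align}
The mean of $\mu$ is $\|C\|^2>0$, so this decreases strictly with $|t|$. Jensen's inequality supplies a lower bound, and we obtain
\begin{align}
 \big(1+t^2\|C\|^2\big)^{-N/8}\ \leq\ \Psi_\nu[tC]\ <\ 1 \qquad\text{for all real }t\neq 0 \ . \label{eq:peak}
\end{align}

Now, $C\rightarrow\tilde C$ is the action of $-1\in SO(4)$, i.e.\ of the antipodal map on $S_3$. Condition \eqref{eq:commuting} holds whenever $\tilde C=\pm C$, and a harmonic of bidegree $(a,b)$ has $\tilde C=(-1)^aC$. Thus \emph{the global maximum \eqref{eq:peak} holds for every real harmonic of every spin, and for every real superposition of harmonics with the same antipodal parity}. The lowest spin-0 and spin-1 harmonics of \cite{DN,LN} are both antipodally even.

\subsection{All $SO(3)$-invariant scalar sources}

Next, consider scalar sources $\sigma(\theta)$ that depend only on the polar angle of $S_3$, with no parity restriction. Up to a rotation, the boost along the polar axis is generated by
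\begin{align}
 D\equiv\frac{1}{2}(q_1p_1-q_2p_2)=ik \ ; \qquad k\equiv\frac{x_2-x_1}{2} \ .
\end{align}
Indeed, $D$ is real, obeys $\tilde D=-D$, and acts on $Y$ with eigenvalues $\pm\frac{1}{2}$. A boost of rapidity $a$ acts on $F$ by conjugation, and therefore on $C$ as $C\rightarrow e_\star^{aD}\star C\star e_\star^{aD}$. Applying it to the source $\sigma=1$, which has conformal weight 2, we get
\begin{align}
 \sigma_a(\theta)=\frac{1}{(\cosh a-\sinh a\cos\theta)^2} \qquad\longleftrightarrow\qquad C=\pi e^{2iak} \ . \label{eq:boost}
\end{align}
Order by order in $a$, this is a statement about polynomials. The coefficient of $a^j$ in $\sigma_a$ has degree exactly $j$ in $\cos\theta$, so \eqref{eq:boost} fixes the dictionary for all polynomials in $\cos\theta$.

To write the dictionary directly, set $\cos\theta=\tanh\tau$. Then $\sigma_a\,d(\cos\theta)=d\tau/\cosh^2(\tau-a)$, whose integral against $e^{2ik\tau}$ is $2\pi k\,e^{2iak}/\sinh\pi k$. Comparing with \eqref{eq:boost}, we find $C=f(k)$, where
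\begin{align}
 f(k)=\frac{\sinh\pi k}{2k}\int_0^\pi\sigma(\theta)\left(\cot\frac{\theta}{2}\right)^{2ik}\sin\theta\,d\theta \ . \label{eq:f}
\end{align}
Since $\tilde C=f(-k)$, condition \eqref{eq:commuting} holds. For real $\sigma$ and real $k$, we have $f(k)f(-k)=|f(k)|^2$. The distribution of $k$ under \eqref{eq:trace1} is $8k\,dk/\sinh 2\pi k$. We conclude:
\begin{align}
 \Psi[\sigma]=\exp\left(-N\int_{-\infty}^\infty\frac{k\,dk}{\sinh 2\pi k}\,\ln\big(1+|f(k)|^2\big)\right) \ . \label{eq:zonal}
\end{align}
\emph{This extends \eqref{eq:DN} to all $SO(3)$-invariant scalar profiles, and its unique maximum is at $\sigma=0$.} Though derived for polynomials, the formula extends by continuity to all such profiles with finite $\|C\|$.

For later use, we record the norm of a scalar harmonic. Let $U_j=\sin((j+1)\theta)/\sin\theta$, whose square has unit average over $S_3$. With $r=\tanh\frac{a}{2}$, we have $\sigma_a=(1-r^2)\sum_j(j+1)r^jU_j$. By \eqref{eq:trace1}, the pairing of two sources \eqref{eq:boost} is
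\begin{align}
 \pi^2\tr e^{2i(a-a')k}=\frac{\pi^2}{\cosh^2\frac{a-a'}{2}}=\frac{\pi^2(1-r^2)(1-r'^2)}{(1-rr')^2} \ .
\end{align}
We compare powers of $rr'$, and use $SO(4)$ invariance. For any real scalar harmonic $\sigma$ of angular momentum $j$, with mean square $\langle\sigma^2\rangle$, this gives
\begin{align}
 \|C\|^2=\frac{\pi^2\langle\sigma^2\rangle}{j+1} \ . \label{eq:scalar_norm}
\end{align}

\section{Conflict: there is no global maximum} \label{sec:conflict}

\subsection{A solvable family with negative spectrum}

We now leave the class \eqref{eq:commuting}. Consider the real element $E\equiv iq_1p_2$, for which $\rho(E)=\tilde E=ip_1q_2$. From \eqref{eq:osc}, we read off:
\begin{align}
 \begin{split}
  E\star\tilde E=u_1u_2 \ ; \qquad\qquad\quad & f(x_1,x_2)\star E=E\star f(x_1+i,x_2-i) \ ; \\
  \tilde E\star E=(u_1+i)(u_2-i) \ ; \qquad & f(x_1,x_2)\star\tilde E=\tilde E\star f(x_1-i,x_2+i) \ .
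 \end{split} \label{eq:E}
\end{align}
For a symmetric polynomial $g$ with real coefficients, define
\begin{align}
 B_g\equiv g(u_1,u_2)\star E \ .
\end{align}
Both $\rho(B_g)$ and $\tilde B_g$ are equal to $g(x_1+\frac{i}{2},x_2-\frac{i}{2})\star\tilde E=\tilde E\star g(u_1,u_2)$. Thus $B_g$ is a real source, and $B_g\star\tilde B_g=u_1u_2\,g^2$. The trace formula \eqref{eq:trace2} gives all of its invariants:
\begin{align}
 I_n[B_g]=\int_{\bbR^2}\big(u_1u_2\,g^2\big)^{n-1}g^2\,dw \ . \label{eq:I_B}
\end{align}
This exhibits a spectral measure, namely the distribution of $\lambda=u_1u_2\,g^2$ under $g^2dw$. The two quadrants with $u_1u_2<0$ contribute to it at negative $\lambda$.

\subsection{An explicit example with spins 0 and 1}

Take $g=(u_1-u_2)^2$. We have $u_1-u_2=i(2D-1)$ and $[D,E]_\star=E$, so that
\begin{align}
 B_g=-\{D,\{D,E\}_\star\}_\star=iq_1p_2\left[1-(q_1p_1-q_2p_2)^2\right] \ , \label{eq:example}
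\end{align}
with ordinary products on the right. Since $D$ has bidegree $(1,1)$ and $E$ is quadratic, this source contains only spins 0 and 1. As a check on \eqref{eq:I_B}, both it and \eqref{eq:norm} give $\|B_g\|^2=\frac{7}{8}$.

With the spectral measure from \eqref{eq:I_B}, we have $\ln|\Psi_\nu[tB_g]|=-\frac{N}{8}L(t^2)$, where
\begin{align}
 L(z)=\int_{\bbR^2}\frac{\ln\left|1+z\,u_1u_2(u_1-u_2)^4\right|}{\sinh\pi u_1\sinh\pi u_2}\,du_1du_2 \ .
\end{align}
We probe large $z$ with the Mellin transform $M(\kappa)=\int_0^\infty z^{-\kappa-1}L(z)\,dz$. For $0<\kappa<1$, the triple integral converges absolutely, and we can use
\begin{align}
 \int_0^\infty\frac{\ln(1+z)}{z^{\kappa+1}}\,dz=\frac{\pi}{\kappa\sin\pi\kappa} \ ; \qquad \int_0^\infty\frac{\ln|1-z|}{z^{\kappa+1}}\,dz=\frac{\pi\cos\pi\kappa}{\kappa\sin\pi\kappa} \ .
\end{align}
We fold the four quadrants onto the first, and there set $u_{1,2}=\frac{r}{2}(1\pm v)$. This gives
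\begin{align}
 M(\kappa)=\frac{4^{1-\kappa}}{\pi\kappa\sin\pi\kappa}\int_{-1}^1dv\,(1-v^2)^{\kappa-1}\Big[\big(|v|^{4\kappa}-1\big)+\big(1-\cos\pi\kappa\big)\Big]\int_0^\infty dr\,r^{6\kappa-1}H \ ,
\end{align}
where $H=\pi^2u_1u_2/(\sinh\pi u_1\sinh\pi u_2)$. Uniformly in $v$, $H$ is $1+O(r^2)$ at small $r$, and decays exponentially at large $r$. As $\kappa\rightarrow 0$, the $r$ integral is therefore $(1+o(1))/(6\kappa)$, again uniformly in $v$.

Each of the two terms in the square brackets has a fixed sign, so we can estimate their $v$ integrals separately. To leading order, the first gives $4\kappa\int_{-1}^1\frac{\ln|v|}{1-v^2}dv=-\pi^2\kappa$. The second gives $\frac{\pi^2\kappa^2}{2}\cdot\frac{1}{\kappa}$. Altogether,
\begin{align}
 \lim_{\kappa\rightarrow 0}\kappa^2M(\kappa)=-\frac{1}{3} \ .
\end{align}
If we had $L(z)\geq-c\ln z$ at all large $z$ for some $c<\frac{1}{3}$, this limit would be at least $-c$. Hence
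\begin{align}
 \limsup_{t\rightarrow\infty}\frac{\ln|\Psi_\nu[tB_g]|}{\ln t}\geq\frac{N}{12} \ . \label{eq:growth}
\end{align}
Each harmonic in \eqref{eq:example} separately obeys \eqref{eq:peak}, but the wavefunction is unbounded along their sum.

This example has two limitations. It involves an odd spin, and it uses one particular spectral measure. We now remove both.

\subsection{Even spins: every spectrum occurs} \label{sec:conflict:even}

The even-spin projection $B_g+\calS B_g$ is not solvable in the same way, because its two terms interfere. We will separate them using the rotation generator
\begin{align}
 m\equiv x_1+x_2=u_1+u_2 \ .
\end{align}
This commutes with $x_j$, $E$ and $\tilde E$, and satisfies $\rho(m)=\tilde m=m$ and $\calS m=-m$. If one term is concentrated at $m>0$, the other is concentrated at $m<0$, and their product is small.

To implement this with polynomials, we need a standard fact. If a finite positive measure on $\bbR^d$ integrates $e^{\epsilon|u|}$ for some $\epsilon>0$, then polynomials are dense in its $L^p$ for all $1\leq p<\infty$. (A function in the dual space, multiplied by the measure, has an analytic Fourier transform. If it annihilates all polynomials, that transform vanishes to all orders at the origin.) A bounded function can therefore be approximated by a single sequence of polynomials in all these $L^p$ at once.

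\subsubsection{Removing the interference}

For a real polynomial $\chi$, define
\begin{align}
 C_{\chi,g}\equiv(1+\calS)\big(\chi(m)\star B_g\big)=\chi(m)\star B_g+\chi(-m)\star\calS B_g \ , \label{eq:C_even}
\end{align}
where $\calS B_g=-\tilde E\star g(-u_1,-u_2)$. This is a real even-spin polynomial source. We keep $g$ fixed, and let $\chi$ tend to the step function $\Theta(m)$ in every $L^p(e^{-|m|}dm)$ with $p<\infty$. Under both measures \eqref{eq:trace1} and \eqref{eq:trace2}, the density of $m$ is bounded by a multiple of $e^{-|m|}$. Therefore $\chi(\pm m)\rightarrow\Theta(\pm m)$ in their $L^p$ spaces as well.

Expanding $I_n[C_{\chi,g}]$, we get $2^{2n}$ terms of the form
\begin{align}
 \tr\big(\chi(m)^a\,\chi(-m)^{2n-a}\star R\big) \ , \label{eq:term}
\end{align}
where $R$ is a product of $2n$ factors chosen from $B_g,\tilde B_g,\calS B_g,\calS\tilde B_g$, and does not depend on $\chi$. There are three cases.
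\begin{enumerate}
 \item The term with $a=2n$ is $I_n[B_{\chi g}]$. By \eqref{eq:I_B} and H\"older's inequality, it tends to the integral \eqref{eq:I_B} restricted to $m>0$.
 \item The term with $a=0$ is equal to the previous one, since the trace is cyclic and invariant under $\calS$.
 \item Let $0<a<2n$. Each factor of $R$ contains one $E$ or one $\tilde E$. If their total numbers differ, then the argument of the trace is a multiple of its own commutator with $x_1$, and the trace vanishes. If they agree, then \eqref{eq:E} reduces $R$ to a polynomial in $x_1,x_2$. The term \eqref{eq:term} is then bounded by the product of the $L^2$ norms of $R$ and of $\chi(m)^a\chi(-m)^{2n-a}$ under the measure \eqref{eq:trace1}. This tends to zero, since $\Theta(m)\Theta(-m)=0$ almost everywhere.
\end{enumerate}
Thus, for every $n$,
\begin{align}
 I_n[C_{\chi,g}]\ \longrightarrow\ 2\int_{u_1+u_2>0}\big(u_1u_2\,g^2\big)^{n-1}g^2\,dw \ . \label{eq:limit}
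\end{align}

\subsubsection{Shaping the spectrum}

Now let $g$ be any bounded, measurable, real symmetric function. We approximate it in every $L^p(dw)$ by real polynomials, which we may symmetrize. By H\"older's inequality, the right-hand side of \eqref{eq:limit} converges under this approximation. Taking a diagonal sequence, we find real even-spin polynomial sources whose invariants all tend to the right-hand side of \eqref{eq:limit} for this $g$.

Choose finitely many numbers $\lambda_j\neq 0$ and weights $\alpha_j>0$. Within the half-plane $u_1+u_2>0$, the measure $dw/|u_1u_2|$ has infinite mass both where $u_1u_2>0$ and where $u_1u_2<0$, because of its poles on the axes. We can therefore find disjoint compact sets $\Omega_j$ in this half-plane, symmetric under $u_1\leftrightarrow u_2$, such that
\begin{align}
 \lambda_j\,u_1u_2>0\ \text{ on }\Omega_j \ ; \qquad 2\lambda_j\int_{\Omega_j}\frac{dw}{u_1u_2}=\alpha_j \ .
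\end{align}
We take
\begin{align}
 g=\sqrt{\frac{\lambda_j}{u_1u_2}}\ \text{ on }\Omega_j \ ; \qquad g=0\ \text{ elsewhere} \ . \label{eq:g}
\end{align}
The right-hand side of \eqref{eq:limit} is then $\sum_j\alpha_j\lambda_j^{n-1}$.

By Gauss quadrature, finitely many atoms suffice to reproduce any finite number of moments of a positive measure. An atom at zero can be displaced with an arbitrarily small error. We have thus proved a converse to \eqref{eq:moments}. \emph{For every positive measure $\nu$ on $\bbR$ with finite moments, there is a sequence of real even-spin polynomial sources $C_l$ such that}
\begin{align}
 \lim_{l\rightarrow\infty}I_n[C_l]=\int_{\bbR}\lambda^{n-1}d\nu(\lambda) \qquad\text{for all }n\geq 1 \ . \label{eq:converse}
\end{align}

\subsection{Unboundedness for every spectral resummation} \label{sec:conflict:unbounded}

Apply \eqref{eq:converse} to a single atom at $\lambda=-1$, with any weight $\alpha>0$. Let $\nu_l$ be \emph{any} positive measure that reproduces the first three invariants of $C_l$. Then
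\begin{align}
 \int d\nu_l=I_1\rightarrow\alpha \ ; \qquad \int(\lambda+1)^2\,d\nu_l=I_3+2I_2+I_1\rightarrow 0 \ . \label{eq:concentration}
\end{align}
By Chebyshev's inequality, $\int\varphi\,d\nu_l\rightarrow\alpha\,\varphi(-1)$ for every bounded continuous function $\varphi$, uniformly in the choice of $\nu_l$. The integrand of \eqref{eq:resum} has a logarithmic singularity, so we average it over the amplitude:
\begin{align}
 \varphi(\lambda)\equiv\int_3^4\frac{\ln|1+z\lambda|}{\lambda}\,dz \ .
\end{align}
This function is continuous, with $\varphi(0)=\frac{7}{2}$, and it vanishes at infinity. The integral of the absolute value is also bounded in $\lambda$, so the $z$ and $\lambda$ integrals may be exchanged. Finally, $\varphi(-1)=-\int_3^4\ln(z-1)\,dz<-\ln 2$. For large enough $l$, we therefore have
\begin{align}
 \int_3^4\ln\left|\Psi_{\nu_l}[\sqrt{z}\,C_l]\right|dz=-\frac{N}{8}\int\varphi\,d\nu_l>\frac{N\alpha}{8}\ln 2 \ .
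\end{align}

This is our main result. \emph{For every $\alpha>0$, there is a real, finite superposition $C$ of even-spin harmonics such that every spectral resummation obeys}
\begin{align}
 \left|\Psi_\nu[tC]\right|>2^{N\alpha/8}\,\Psi[0] \label{eq:main}
\end{align}
\emph{on a set of amplitudes $t\in[\sqrt{3},2]$ of positive measure.}

Since we used only $I_1,I_2,I_3$, the same holds for all the Pad\'e resummations of section \ref{sec:positivity:resum} with $K\geq 2$. A different prescription for the odd traces would not help, since they cancel in the product $\Psi[tC]\,\Psi[-tC]$.

\subsection{The same effect with a convergent series} \label{sec:conflict:convergent}

One might suspect that the divergence of \eqref{eq:series} is to blame. To see that it is not, note that the rules \eqref{eq:E} shift $k$ but leave $m$ alone. They continue to define an associative algebra if polynomials in $x_j$ are replaced by functions that are measurable in real $m$, entire in $k$, and polynomially bounded in $(m,k)$ on each horizontal strip of the $k$ plane. The trace extends by \eqref{eq:trace1}. Eq.~\eqref{eq:trace2} remains valid, since it follows from shifting the $k$ contour at fixed $m$.

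In this algebra, we can set $\chi=\Theta$ in \eqref{eq:C_even}. For $g$, we take the function \eqref{eq:g} for an atom of weight $\alpha$ at $-1$, convolved in $u_1-u_2$ with a narrow Gaussian. The result is a real even-spin source with infinitely many harmonics. It is a limit of polynomial sources in the norm \eqref{eq:norm}, because $\|B_g\|^2=\int g^2dw$.

The interference terms now vanish identically, and \eqref{eq:limit} becomes an equality. Since $u_1u_2\,g^2$ is bounded, the spectral measure has compact support, and is unique. The series \eqref{eq:series} then \emph{converges} for small $t$, and \eqref{eq:resum} is its analytic continuation. As the Gaussian narrows, \eqref{eq:concentration} holds again, and with it \eqref{eq:main}.

\section{Conflict 2: no HS invariant matches the CFT} \label{sec:local}

We turn to the other finding of \cite{DN}, the disagreement with the local CFT. For a scalar source on $S_3$, the vector model with commuting fields has
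\begin{align}
 \ln Z_{\text{local}}=N\sum_{n=2}^\infty\frac{1}{n}\Tr(\sigma\calG)^n \ ; \qquad \calG\equiv\left(-\nabla^2+\tfrac{3}{4}\right)^{-1} \ ,
\end{align}
with the opposite overall sign in de Sitter. A comparison at constant $\sigma$ tests one number per order. At even orders, a mismatch in that number could be absorbed into the coefficient of the HS trace. A counting argument in \cite{DN} suggests that the obstruction is more general. We will now prove that it is, by means of a Ward identity.

\subsection{A Ward identity}

The minimal HS algebra acts on real even-spin sources by
\begin{align}
 \delta C=\epsilon\star C-C\star\tilde\epsilon \ , \label{eq:HS}
\end{align}
where $\epsilon$ is a real polynomial whose terms have degree 2 mod 4. This is the adjoint action on $F$. Let $W[C]$ be any invariant functional of order $n$, i.e.\ one defined by a symmetric $n$-linear form on the real even-spin polynomial sources. We do not assume that it is built from traces.

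Let $\eta$ be the master field of a real scalar harmonic $\sigma$ with odd angular momentum $j$. It has degree $2j$ and obeys $\tilde\eta=-\eta$, so we may use it as the parameter $\epsilon$. Invariance then reads $W'_C(\eta\star C+C\star\eta)=0$. Differentiating along $\eta$ at $C=1$, we get
\begin{align}
 W''_1(\eta,\eta)+W'_1(\eta\star\eta)=0 \ .
\end{align}
The linear functional $W'_1$ is $SO(4)$-invariant, and the only $SO(4)$ singlets are the constants. Hence $W'_1(X)=nW[1]\tr X$. Since $\tr(\eta\star\eta)=-\|\eta\|^2$, we arrive at
\begin{align}
 W''_1(\eta,\eta)=nW[1]\,\|\eta\|^2 \ . \label{eq:Ward}
\end{align}

\subsection{Its violation at every order beyond the second}

Suppose that $W$ reduces to $\Tr(\sigma\calG)^n$ on scalar sources. The point $C=1$ is the constant source $1/\pi$. Using \eqref{eq:scalar_norm}, the identity \eqref{eq:Ward} becomes
\begin{align}
 \sum_{a=1}^{n-1}\Tr\big(\sigma\,\calG^a\,\sigma\,\calG^{n-a}\big)=\frac{\langle\sigma^2\rangle}{j+1}\,\Tr\calG^n \qquad\text{for all odd }j \ . \label{eq:test}
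\end{align}
Let $\Pi_l$ project onto the harmonics of angular momentum $l$, on which $\calG$ has the eigenvalue $\gamma_l=\big((l+1)^2-\frac{1}{4}\big)^{-1}$. In terms of Hilbert-Schmidt norms,
\begin{align}
 \Tr\big(\sigma\,\calG^a\,\sigma\,\calG^{n-a}\big)=\sum_{l,l'}\gamma_l^a\,\gamma_{l'}^{n-a}\,\|\Pi_l\,\sigma\,\Pi_{l'}\|_2^2 \ .
\end{align}
Only pairs with $l+l'\geq j$ contribute. For those with $l\geq l'$, we have $l\geq j/2$, and so
\begin{align}
 \gamma_l^a\,\gamma_{l'}^{n-a}\leq\gamma_l\,\gamma_{l'}^{n-1}\leq\frac{4}{j^2}\,\gamma_{l'}^{n-1} \ .
\end{align}
The sum over $l$ is bounded using $\sum_l\|\Pi_l\,\sigma\,\Pi_{l'}\|_2^2=\Tr(\Pi_{l'}\sigma^2)=(l'+1)^2\langle\sigma^2\rangle$. Treating the pairs with $l<l'$ in the same way, we find
\begin{align}
 \Tr\big(\sigma\,\calG^a\,\sigma\,\calG^{n-a}\big)\leq\frac{8\langle\sigma^2\rangle}{j^2}\,\Tr\calG^{n-1} \ .
\end{align}
For $n\geq 3$, the trace $\Tr\calG^{n-1}$ is finite. At fixed $\langle\sigma^2\rangle$, the left-hand side of \eqref{eq:test} is then $O(j^{-2})$, while the right-hand side is a positive constant times $1/(j+1)$. This is a contradiction at large $j$. For $n=2$, the trace $\Tr\calG$ diverges and there is no contradiction, in line with the known agreement of the 2-point terms.

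We conclude that \emph{for every $n\geq 3$, no functional invariant under \eqref{eq:HS} reduces to $\Tr(\sigma\calG)^n$ on scalar sources}. This concerns the linear action \eqref{eq:HS}. It does not exclude transformations that act nonlinearly on the sources.

\section{Aftermath: what survives of the proposal} \label{sec:aftermath}

HS symmetry alone allows the logarithm in \eqref{eq:series} to be replaced by another function. Consider $\Psi_h=\exp(-\tr h(Q))$, where $h$ is a real polynomial with $h(0)=0$, so that no resummation is needed. By \eqref{eq:moments},
\begin{align}
 \ln\Psi_h=-\int_{\bbR}\frac{h(\lambda)}{\lambda}\,d\nu(\lambda) \ .
\end{align}
If $h(\lambda)/\lambda$ is negative anywhere, then \eqref{eq:converse} lets us place an arbitrarily heavy atom there. Thus \emph{$\Psi_h\leq 1$ on all real even-spin polynomial sources if and only if $h(\lambda)/\lambda\geq 0$ on the whole real line, and otherwise $\Psi_h$ is unbounded.} Constant sources test this condition only for $\lambda\geq 0$. For example, $h=\lambda+\lambda^2$ passes their test, but is unbounded on general sources. The determinant, which was selected in \cite{DN} by boundary spin-locality, corresponds to $h\propto\ln|1+\lambda|$, and fails for the same reason.

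One could instead keep the determinant and restrict the sources. If $\nu$ is supported in $[-\Lambda,\infty)$ with $\Lambda>0$, then \eqref{eq:resum} is real and decreasing for $0<t^2<1/\Lambda$. Growth can begin only after $1+t^2\lambda$ has passed through zero somewhere in the spectrum. This resembles the behavior of the local determinant \cite{ADH}, and suggests that the HS-algebraic wavefunction also needs a restricted configuration space of the kind used in \cite{ADMS}. The lower bound in \eqref{eq:peak} points in the same direction. It shows that $|\Psi_\nu|^2$ is not integrable, with the flat measure, on any linear space of dimension $d\geq N/2$ within the class \eqref{eq:commuting}, even though it is peaked there.

Two questions remain open. First, the even-spin sources of section \ref{sec:conflict:even} mix several spins, and we have not bounded how many are needed. In particular, we have not decided whether the maximum is global among purely scalar sources that violate \eqref{eq:commuting}. Second, for polynomial sources, \eqref{eq:main} covers the spectral and Pad\'e resummations, rather than every function with the asymptotic series \eqref{eq:series}. A resummation that evades it must give up the positivity described in section \ref{sec:positivity:resum}. To remain peaked on the sources of section \ref{sec:conflict:convergent}, it must also differ from the analytic continuation of a convergent series.

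\end{document}
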